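\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}

\title{Polyflypes of rectangular diagrams of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multiflype of Dynnikov and Sokolova moves vertices of a rectangular diagram across rectangles inscribed in an annulus. We show that no annulus is needed. Vertices may be moved across arbitrary rectangles, in all four diagonal directions at once, and the link type is preserved as soon as the rectangles are compatible in pairs. We also construct diagrams that are made minimal by one such move but cannot be made minimal by multiflypes, even if the complexity is allowed to grow by a fixed fraction along the way.
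\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of I.\,Dynnikov~\cite{dyn06}, any rectangular diagram of the unknot can be made trivial by elementary moves none of which increases the complexity. For other links the elementary moves are too weak for this. The obstruction comes from Legendrian knot theory~\cite{DP13}, and C.-S.\,Hsueh and M.\,Kegel~\cite{HK} have recently used it to exhibit knot diagrams that are arbitrarily far from minimal and admit no such simplification.

It is therefore natural to enlarge the set of moves. Flypes were proposed in~\cite{dy03}, and A.\,Kazantsev~\cite{kaza} showed that they do not reveal a satellite structure without an increase of complexity. I.\,Dynnikov and V.\,Sokolova~\cite{DS} then introduced multiflypes, which do cope with Kazantsev's example. A multiflype is given by an embedded annulus with monotonic boundary in the torus that carries the diagram. Every vertex inside the annulus is sent to the opposite corner of a rectangle prescribed by the annulus, and all vertices move in the same diagonal direction. The main theorem of~\cite{DS} says that this preserves the link type.

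Here we remove the annulus from that theorem. The rectangles and the directions are chosen independently for different vertices. Apart from conventions on coinciding sides, we only require that, wherever two rectangles overlap, the two vertices could be moved one after the other in some order. The orders for different pairs may form cycles. Our main result, Theorem~\ref{main-th}, is that these moves, which we call polyflypes, preserve the link type. None of the excluded relative positions of two rectangles can be allowed (Proposition~\ref{sharp-prop}). The proof does not use the theorem of~\cite{DS}, whose argument is a sweep along the annulus.

We then show that the generalization matters for monotonic simplification. Theorem~\ref{exam-th} provides diagrams that become minimal after one polyflype, whereas any sequence of multiflypes leading to a minimal diagram has to increase the complexity by a linear amount first. In particular, multiflypes do not simplify every link diagram monotonically to a minimal one. Extending monotonic simplification to general links was one of the motivations of~\cite{DS}.

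Two earlier ideas enter the example. The polyflype in it is modelled on a closed chain of rectangles, which represents an annulus in the formalism of I.\,Dynnikov and M.\,Prasolov~\cite{DP17}. The invariant is built from cyclic orders and triple products of linking numbers, as in the theory of configurations of skew lines~\cite{VV,BG}.

\section{Preliminaries}

We use the setting of~\cite{DS}. The torus $\mathbb T^2=\mathbb S^1\times\mathbb S^1$ has a horizontal coordinate~$\theta$ and a vertical coordinate~$\varphi$. The circles $\theta=\mathrm{const}$ are \emph{meridians}, and the circles $\varphi=\mathrm{const}$ are \emph{longitudes}.

\begin{defi}
An \emph{oriented rectangular diagram of a link}, or just a \emph{diagram}, is a non-empty finite set $R\subset\mathbb T^2$ of signed points, called \emph{vertices}, such that every meridian and every longitude contains either no vertex or two vertices of opposite signs. Such two vertices form an \emph{edge}. The meridians and longitudes meeting $R$ are its \emph{columns} and \emph{rows}. The \emph{complexity} $c(R)$ is the number of columns. The function $\sigma_R$ on $\mathbb T^2$ is equal to the sign at each vertex and to zero elsewhere.
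\end{defi}

Write $\mathbb S^3=V_-\cup(\mathbb T^2\times[-1;1])\cup V_+$, where $V_\pm$ are solid tori, the meridians of $\mathbb T^2\times\{1\}$ bound discs in $V_+$, and the longitudes of $\mathbb T^2\times\{-1\}$ bound discs in $V_-$. We call the coordinate in $[-1;1]$ the \emph{height} and a segment $\{v\}\times[-1;1]$ a \emph{post}. Take the posts over the vertices of $R$, directed upwards at the positive ones, and join their ends by arcs in the discs corresponding to the columns and rows. The oriented type of this link is denoted by $\mathscr L(R)$. It is the link obtained by drawing the edges with the vertical ones on top. A diagram is \emph{minimal} if it has the least complexity in its link type.

A \emph{rectangle} $r\subset\mathbb T^2$ is a product of two closed arcs. The function $\sigma_r$ is $1$ at its bottom left and top right corners, $-1$ at the other two corners, and $0$ elsewhere. A diagram with four vertices is called a \emph{ring}. If the corners of $r$ form a component $Q$ of a diagram, then $Q$ is isotopic to $\partial r\times\{0\}$ in the complement of any other component~$Q^*$. Hence
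\begin{equation}\label{lk-eq}
\lk(Q,Q^*)=\pm\sum_{z\in r}\sigma_{Q^*}(z).
\end{equation}

We now recall multiflypes. Let $A\subset\mathbb T^2$ be an annulus whose boundary has finite positive slope everywhere, such that:
\begin{itemize}
\item[(A1)] a point of $\partial A$ lying on a column and on a row of $R$ is a vertex of $R$;
\item[(A2)] two points of $\partial A$ that lie on one meridian and on rows of $R$ form an edge of $R$, and so do two points of $\partial A$ that lie on one longitude and on columns of~$R$.
\end{itemize}
For $v\in\Int A$, let $r_v\subset A$ be the rectangle whose bottom and left sides start at $v$ and end at the first points of $\partial A$ they meet. On a strip in $\mathbb R^2$ covering $A$ we have
\begin{equation}\label{fg-eq}
r_{(x,y)}=[x;g(y)]\times[y;f(x)]
\end{equation}
with increasing functions $f$ and $g$. The \emph{$\nearrow$-multiflype} based on $A$ subtracts $\sigma_R(v)\sigma_{r_v}$ from $\sigma_R$ for all $v\in R\cap\Int A$. The other multiflypes are obtained from it by the reflections $\theta\mapsto-\theta$ and $\varphi\mapsto-\varphi$.

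\section{Definition of a polyflype and the main result}

A \emph{pointed rectangle}, in $\mathbb T^2$ or in $\mathbb R^2$, is a rectangle $u=I_u\times J_u$ with a marked corner $v=(x_u,y_u)$, called the \emph{base}. Any of the four corners may be the base. The remaining corners are called \emph{free} and are denoted by
$$\overline v=(x'_u,y'_u),\qquad v'=(x'_u,y_u),\qquad v''=(x_u,y'_u).$$
The sides containing $\overline v$ are the \emph{front} sides, and those containing $v$ are the \emph{rear} sides. A finite family of rectangles is \emph{generic} if no two members have sides on a common horizontal or vertical line.

\begin{defi}
Two pointed rectangles in the plane are \emph{compatible} if they can be named $u$ and $w$ so that $u$ does not contain the base of $w$, and $w$ contains no free corner of $u$. Two pointed rectangles in $\mathbb T^2$ are compatible if every lift of one to the plane is compatible with every lift of the other.
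\end{defi}

Thus a generic pair of intersecting pointed rectangles in the plane is compatible exactly in the following cases:
\begin{itemize}
\item[(C1)] they \emph{cross}, that is, neither contains a corner of the other;
\item[(C2)] one of them \emph{pokes} the other, that is, exactly one side of the former lies in the latter, and this is a front side;
\item[(C3)] each contains exactly one corner of the other, and exactly one of these two corners is a base.
\end{itemize}

\begin{defi}
Let $R$ be a diagram and $S\subset R$. A family of pointed rectangles $r_v$ with bases $v\in S$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(P1)] If the meridian through $\overline v$ is a column of $R$, then $v'\in R\setminus S$. If it is not a column of $R$ but contains $\overline w$ for another $w\in S$, then $v'=w'$. The same holds for longitudes and rows, with $v'',w''$ in place of $v',w'$.
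\item[(P2)] No point $\overline v$ belongs to $R\setminus S$ or is a free corner of another rectangle $r_w$.
\item[(P3)] The rectangles can be made generic, pairwise compatible, and disjoint from $R\setminus S$ by an arbitrarily small perturbation. This can be done so that no front side lies on or between the two close parallel lines through the perturbed ends of an edge of $R$.
\end{itemize}
\end{defi}

Conditions (P1), (P2), and the last sentence of (P3) only regulate coincidences. They hold automatically if the front sides lie on distinct meridians and longitudes missing $R$. For an admissible family consider the formula
\begin{equation}\label{poly-eq}
\sigma_{R'}=\sigma_R-\sum_{v\in S}\sigma_R(v)\,\sigma_{r_v}(v)\,\sigma_{r_v}.
\end{equation}
If the front sides are first shifted slightly onto distinct meridians and longitudes missing $R$, then the formula replaces each $v\in S$ by the three free corners of $r_v$. This clearly gives a diagram, which we denote by $R^\circ$.

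\begin{prop}\label{well-prop}
For an admissible family, \eqref{poly-eq} defines a diagram $R'$, and $\mathscr L(R')=\mathscr L(R^\circ)$ for any sufficiently small shift as above.
\end{prop}

\begin{proof}
Return the front sides to their places one at a time, in the order of increasing shift. The combinatorial type of the diagram changes only if a side, say the vertical front side of $r_v$, arrives at another column at the end of its way. By (P1), the two columns are then joined by the horizontal edge at $v'$, which shrinks to a point. Its ends cancel in~\eqref{poly-eq}. The other two vertices of these columns do not cancel, by (P2). So we contract an edge between neighboring columns and merge the columns. This is a destabilization, which gives a diagram of the same link.
\end{proof}

We call the passage $R\mapsto R'$ a \emph{polyflype}. Restricting~\eqref{poly-eq} to a component $Q$ of $R$ gives a component $Q'$ of $R'$.

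\begin{prop}
Every multiflype is a polyflype.
\end{prop}

\begin{proof}
It is enough to treat a $\nearrow$-multiflype, with $S=R\cap\Int A$. Since $v',v''\in\partial A$, (P1) follows from (A1) and (A2). The map $v\mapsto\overline v$ sends $\Int A$ injectively to itself, which gives (P2). For (P3), push $\partial A$ slightly into $A$, shift the points of $S$ generically by much smaller amounts, and define the rectangles anew. Two intersecting lifts lie in one strip. Let their bases be $(x_1,y_1)$ and $(x_2,y_2)$ with $x_1<x_2$. By~\eqref{fg-eq}, we have case (C1) if $y_1>y_2$ and case (C3) if $y_1<y_2$.
\end{proof}

Our main result is the following.

\begin{theo}\label{main-th}
If $R\mapsto R'$ is a polyflype, then $\mathscr L(R)=\mathscr L(R')$. The isotopy can be chosen to take each component $Q$ to $Q'$.
\end{theo}

It is proved in Section~\ref{proof-sec}. The list (C1)--(C3) cannot be extended.

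\begin{prop}\label{sharp-prop}
Let $u,w\subset\mathbb T^2$ be a generic incompatible pair of pointed rectangles with connected intersection. Then there is a two-component diagram whose only vertices in $u\cup w$ are the two bases, and whose linking number is changed by~\eqref{poly-eq}.
\end{prop}

\begin{proof}
Since $u\cap w$ is connected, some meridians and longitudes miss $u\cup w$. Use them to complete the bases to two rings. Move the base of $u$ first and that of $w$ second. By~\eqref{lk-eq}, the linking number changes by $\pm1$ if the base of $w$ lies in $u$, and by $\pm1$ for each free corner of $u$ lying in $w$. After renaming, either $w\subset u$, or exactly one side of $w$ lies in $u$ and it is a rear side, or each rectangle contains one corner of the other and these corners are both bases or both free. In each case there is exactly one contribution.
\end{proof}

\section{An example}\label{exam-sec}

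Identify $\mathbb S^1$ with $\mathbb R/24\mathbb Z$ and consider the following rings, oriented arbitrarily:
\begin{gather*}
B_0=\{0,12\}^2,\quad B_1=\{3,15\}^2,\quad B_2=\{8,20\}^2,\quad B_3=\{10,22\}^2,\\
B_4=\{2,9\}\times\{7,16\},\quad B_5=\{19,23\}^2.
\end{gather*}
Let $C$ be the diagram of complexity four with consecutive vertices
$$(5,9),\ (5,\tfrac12),\ (-\tfrac12,\tfrac12),\ (-\tfrac12,21),\ (17,21),\ (17,\tfrac{25}2),\ (\tfrac{23}2,\tfrac{25}2),\ (\tfrac{23}2,9).$$
Let $m$ be a multiple of $6$ and put $N=m^2$. Choose a set $E\subset(0;\frac15)^2$ of $2N$ points, no two on a horizontal or vertical line, as follows. There are $N$ \emph{main} points, which form a small perturbation of an $m\times m$ square grid, and $N$ \emph{auxiliary} points, which lie above and to the left of all the main ones.

The diagram $R_m$ consists of the translates $B_i+e$, where $0\le i\le5$ and $e\in E$, and of $N/12$ translates $C+(t,-t)$ with distinct $t\in(0;\frac15)$. For $e=(\xi,\eta)\in E$ and for the chosen values of $t$ put
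\begin{align*}
u_e&=[\xi;6-\eta]\times[-6-\xi;\eta]&&\text{with base }(\xi,\eta),\\
w_e&=[6-\eta;12+\xi]\times[\eta;6-\xi]&&\text{with base }(12+\xi,\eta),\\
p_t&=[t-\tfrac12;t+5]\times[-3-t;\tfrac12-t]&&\text{with base }(t-\tfrac12,\tfrac12-t).
\end{align*}
We claim that these rectangles and their translates by $(12,12)$ form an admissible family. Conditions (P1) and (P2) are read off from the coordinates. The only unmoved vertices in the rectangles are the corners $v',v''$ of each $p_t$ and of its translate. Up to the translation by $(12,12)$, the following pairs have intersecting interiors:
\begin{itemize}
\item $u_e,u_{\tilde e}$ and $w_e,w_{\tilde e}$, which are in position (C1) if the segment $e\tilde e$ has positive slope and in position (C3) otherwise;
\item $p_t,p_{\tilde t}$ and $p_t,u_e$, which are in position (C3).
\end{itemize}
The only other intersections are the common corners of the four rectangles with the same $e$. To get (P3), move all front sides slightly inwards and then perturb the bases by much less.

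The resulting polyflype turns $B_0+e$ into the ring $\{6-\eta,18-\eta\}\times\{6-\xi,18-\xi\}$ and $C+(t,-t)$ into the ring $\{5+t,17+t\}\times\{9-t,21-t\}$. All components of the new diagram $R'_m$ are rings, so $R'_m$ is minimal. We have
\begin{equation}\label{c-eq}
c(R_m)=24N+N/3,\qquad c(R'_m)=24N+N/6.
\end{equation}

\begin{theo}\label{exam-th}
Let $\varepsilon=1/300$ and let $m$ be large enough. Suppose that $D$ is obtained from $R_m$ by a sequence of multiflypes in which all diagrams have complexity at most $(1+\varepsilon)c(R_m)$. Then $c(D)\ge(1+\varepsilon)c(R'_m)$. In particular, $D$ is not minimal.
\end{theo}

Orientation preserving reparametrizations of the two circles may be inserted freely between the multiflypes. The proof occupies Section~\ref{exam-proof-sec}.

\section{Proof of Theorem~\ref{main-th}}\label{proof-sec}

\subsection{Preparations}
Let $M$ be $\mathbb T^2$ or $\mathbb R^2$. The \emph{string} of a pointed rectangle $u\subset M$ with base $v$ is the following arc in $M\times[-1;1]$. It starts at $(v,1)$, goes once around $\partial u$, beginning with the vertical rear side, and ends at $(v,-1)$. It runs along the vertical sides at height $\frac12$ and along the horizontal sides at height $-\frac12$, changing the height only over the corners.

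Let $F$ be a generic family of pairwise compatible pointed rectangles in $M$, and let $P$ be a finite set disjoint from them. Denote by $X(F,P)$ the union of the strings of the rectangles and the posts over $P$. We call it \emph{trivial} if it is isotopic to a union of posts relative to the endpoints.

\begin{prop}\label{string-prop}
The tangle $X(F,P)$ is always trivial.
\end{prop}

Let us deduce the theorem from this. Take for $F$ a perturbed family as in (P3), and put $P=R\setminus S$. For every vertical edge of $R$, connect the two corresponding upper endpoints of $X(F,P)$ by an arc that goes to the core of $V_+$ in one meridian disc, follows the core for a short distance, and returns in the other disc. Do the same in $V_-$ for the horizontal edges. By Proposition~\ref{string-prop}, the resulting link has type $\mathscr L(R)$.

On the other hand, this link meets $\mathbb T^2\times\{0\}$ at the points of $P$ and at the free corners. For a vertical edge of $R$, consider a thin slice of the solid torus $V_+\cup(\mathbb T^2\times[0;1])$ containing the two discs. By the last sentence of (P3), the slice meets the link in a single arc. This arc is unknotted, since it consists of two arcs in parallel discs joined along the core, or lies in one disc. So we can isotope it in the slice to rise straight from its endpoints to $V_+$. Treat the horizontal edges in the same way, and then return the bases to their original positions. We obtain the link of a diagram $R^\circ$. Proposition~\ref{well-prop} now gives $\mathscr L(R)=\mathscr L(R^\circ)=\mathscr L(R')$, and all the isotopies respect the components.

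\subsection{The planar case}
Suppose that Proposition~\ref{string-prop} fails for $M=\mathbb R^2$. Among the counterexamples with the fewest rectangles, choose one minimizing the sum of two numbers: that of intersecting pairs of rectangles, and that of pairs $(u,s)$ in which $s$ is a rear side of a rectangle and the line through $s$ meets the rectangle $u$.

The statements below are given for right sides. They apply to the other sides by the symmetries of the square. (The interchange of the coordinates is accompanied by the reversal of the height.)

Suppose that the right side of $u\in F$ is a front side. We say that another rectangle $w$ \emph{stops} it if exactly one endpoint of the right side of $w$ lies in $u$, and this endpoint is a free corner of $w$. The \emph{first stopper} is the one with the rightmost right side.

\begin{lemm}\label{stop-lem}
Every front side has a stopper. If $w$ is the first stopper of the right side of $u$, then the open vertical strip between the right sides of $w$ and $u$ contains no vertical rear side of any rectangle, and no left side of a rectangle meeting $u$.
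\end{lemm}

\begin{proof}
Move the right side of $u$ to the left. Suppose that it is about to hit a vertical side $s$ of a rectangle $w$, and that $s$ is not the right side of a stopper. We check that it can pass $s$ so that the compatibility and the isotopy class of $X(F,P)$ are preserved.

If $s$ is a left side, then the rectangles become disjoint. Before that, $w$ does not contain the base of $u$. So, if $u$ contains a free corner of $w$, then $w$ pokes $u$ and both ends of $s$ are free corners lying in $u$.

If $s$ is a right side, there are three possibilities. If no end of $s$ lies in $u$, the rectangles cross, and afterwards $u$ pokes $w$. If both ends lie in $u$, then $w$ pokes $u$, and afterwards they cross. If the only end of $s$ in $u$ is the base of $w$, then $w$ contains the corner $(x_u,y'_u)$ by (C3), and afterwards $u$ pokes $w$.

In all these cases the number of free corners of $w$ in $s\cap u$ is zero or two. If it is zero, the moving part of the string of $u$ can pass under the string of $w$. If it is two, it can pass over it.

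Thus we can continue up to the first stopper, and the second assertion follows from minimality. If there is no stopper, make $u$ so thin that no other vertical side has its abscissa in $I_u$. Then the string of $u$ can be retracted to the post over its base. The base lies in no other rectangle, for that rectangle would contain a whole rear side of $u$. So we may remove $u$ from $F$ and add its base to $P$, which contradicts minimality.
\end{proof}

Two intersecting rectangles $u,w$ \emph{meet head-on} if, up to their order, $x_u<x'_w<x'_u<x_w$ or $y_u<y'_w<y'_u<y_w$.

\begin{lemm}\label{head-lem}
No two rectangles of $F$ meet head-on.
\end{lemm}

\begin{proof}
Suppose otherwise. By symmetry, there are intersecting $u,w$ with $x_u<x'_w<x'_u<x_w$. Choose them so that $K=[x'_w;x'_u]$ is shortest. They do not cross, and neither contains the base of the other, so one of them pokes the other. We may assume that $J_u\subset J_w$. Put $O=u\cap w=K\times J_u$.

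Let $p\in F$ have a free corner in $\Int O$. We claim that $I_p\subset K$. Suppose that $I_p$ extends beyond the left end of $K$. Then its right end is in $K$, so $p$ does not contain the base of $w$. Hence $p$ pokes $w$, and does so with its right side. Thus $p$ and $w$ meet head-on along an interval shorter than $K$, which is impossible. The right end of $K$ is treated in the same way using $u$. This proves the claim. It follows that $p$ pokes $u$ with a horizontal front side lying in $O$.

Such a $p$ exists, since by Lemma~\ref{stop-lem} the first stopper of the right side of $u$ has a free corner in $\Int O$. After a reflection we may assume that some such $p$ has its top side in $O$. Choose $p$ for which this side is lowest. By Lemma~\ref{stop-lem}, the first stopper of this side has a free top corner in $p$ above the bottom side of $u$, hence in $\Int O$. By the claim, its top side also lies in $O$. It is lower than that of $p$, a contradiction.
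\end{proof}

If $w$ stops a vertical side of $u$, then $J_w$ contains exactly one end of $J_u$. In case (C3) this end is $y_u$. In case (C2) it is also $y_u$, by Lemma~\ref{head-lem}. The same applies to horizontal sides, so
\begin{equation}\label{rear-eq}
\begin{aligned}
y_u&\in J_w&&\text{if $w$ stops the vertical front side of $u$},\\
x_u&\in I_w&&\text{if $w$ stops the horizontal front side of $u$}.
\end{aligned}
\end{equation}

Call a rectangle $u$ \emph{ascending} if $y_u<y'_u$ and \emph{descending} otherwise. After a reflection we may assume that $F$ contains descending rectangles. Let $u$ be the one with the largest $y_u$. After another reflection we have $x_u<x'_u$.

Let $p$ be the first stopper of the right side of $u$. By~\eqref{rear-eq} and the choice of $u$, it is ascending and $y_p<y_u<y'_p$. Its bottom right corner is free and lies in $u$. Its bottom side is a rear side, so it does not lie in $u$. Therefore
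$$x_p<x_u<x'_p<x'_u.$$

Among the ascending rectangles $w$ with $y'_w>y_u$, of which $p$ is one, take the one with the least $y'_w$. The top side of $u$ is a rear side. So, by Lemma~\ref{stop-lem}, the first stopper of the top side of $w$ has its top side at a level in $[y_u;y'_w)$. By the choice of $u$ and $w$, this stopper is $u$. Thus $w$ contains $(x'_u,y_u)$, and $x_w\in I_u$ by~\eqref{rear-eq}. Lemma~\ref{stop-lem} applied to $u$ and $p$ shows that $x_w\notin(x'_p;x'_u)$. Altogether,
$$x_p<x_u<x_w<x'_p<x'_u<x'_w,\qquad y_p<y_u<y'_w<y'_p.$$
Hence $p$ contains the free corner $(x_w,y'_w)$ of $w$. But $w$ does not poke $p$, because $(x'_w,y'_w)\notin p$, and $w$ does not contain the base of $p$. So $p$ and $w$ are incompatible. This contradiction proves Proposition~\ref{string-prop} for the plane.

\subsection{The case of the torus}
Now let $M=\mathbb T^2$. We first show that $X(F,P)$ is isotopic to a braid. For distinct $u,w\in F$, write $u\to w$ if the vertical front side of $u$ meets the horizontal front side of $w$.

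\begin{lemm}\label{cycle-lem}
The relation $\to$ has no cycles.
\end{lemm}

\begin{proof}
Given $u\to w$, take lifts with $x'_u\in I_w$ and $y'_w\in J_u$. Then $I_u\subset I_w$ or $J_w\subset J_u$. Indeed, otherwise each lift would contain exactly one corner of the other, and both corners would lie on front sides, contrary to (C3). Say that the arrow is of the first or the second kind, respectively, choosing one if both are possible.

Consider a shortest cycle. The width increases along arrows of the first kind, and the vertical size decreases along those of the second kind. So both kinds occur, and the cycle contains $u\to w\to p$ with lifts satisfying $J_w\subset J_u$ and $I_w\subset I_p$. Then $x'_u$ is interior to $I_p$, and $y'_p$ is interior to $J_u$. These lifts of $u$ and $p$ are different and intersect, whereas different lifts of one rectangle are disjoint. Thus $u\ne p$ and $u\to p$, which gives a shorter cycle.
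\end{proof}

Choose numbers $h_u\in(-\frac12;\frac12)$ such that $h_u>h_w$ whenever $u\to w$, and move the part of each string over the front sides of $u$ linearly to height $h_u$. At every intersection of two sides the vertical one stays above the horizontal one, so this is an isotopy. The height is now monotonic along every string. After a small perturbation, $X(F,P)$ becomes a pure braid $\beta$ in $\mathbb T^2\times[-1;1]$.

Any finite set of strands of the preimage of $\beta$ in $\mathbb R^2\times[-1;1]$ is a trivial tangle by the planar case. (The lifts of a rectangle are disjoint, so a finite family of lifts is made generic by a harmless perturbation.) It is then a trivial braid, since braids in $\mathbb R^2\times[-1;1]$ that are isotopic as tangles are equal~\cite{artin}.

We prove by induction on the number of strands that a pure braid in the torus with this property is trivial. We use two consequences of the Fadell--Neuwirth fibration (see~\cite[Chapter~1]{birman}). First, a pure braid that becomes trivial when one strand is deleted is isotopic to a braid in which the other strands are posts over a set $Z$, and the remaining strand traces a loop $\gamma$ in $M\setminus Z$. Second, for $M=\mathbb R^2$ such a braid is trivial only if $\gamma$ is null-homotopic in $\mathbb R^2\setminus Z$.

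By the induction hypothesis, $\beta$ can be put in this form. A lift $\widetilde\gamma$ of $\gamma$ is closed. Take a disc $U\subset\mathbb R^2$ containing it, and let $\widetilde Z$ be the preimage of $Z$ in $U$. The braid formed by $\widetilde\gamma$ and the posts over $\widetilde Z$ is trivial. So $\widetilde\gamma$ is null-homotopic in $\mathbb R^2\setminus\widetilde Z$, and hence in $U\setminus\widetilde Z$. Therefore $\gamma$ is null-homotopic in $\mathbb T^2\setminus Z$, and $\beta$ is trivial. This proves Proposition~\ref{string-prop} and Theorem~\ref{main-th}.

\section{Proof of Theorem~\ref{exam-th}}\label{exam-proof-sec}

\subsection{Preparations}
With a ring $\{a,a^*\}\times\{b,b^*\}$ in which $(a,b)$ is positive we associate two oriented chords of the circle, $\alpha=(a,a^*)$ and $\beta=(b,b^*)$. They are defined up to simultaneous reversal. Let $\iota\in\{0,\pm1\}$ denote the intersection index of chords. By~\eqref{lk-eq},
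\begin{equation}\label{chord-eq}
\lk(Q_1,Q_2)=\pm\,\iota(\alpha_1,\alpha_2)\,\iota(\beta_1,\beta_2)
\end{equation}
with a universal sign. We call two rings \emph{linked} if this number is not zero. For three pairwise linked rings put
$$o_\theta(Q_1,Q_2,Q_3)=\iota(\alpha_1,\alpha_2)\,\iota(\alpha_2,\alpha_3)\,\iota(\alpha_1,\alpha_3),$$
define $o_\varphi$ in the same way from the chords $\beta_i$, and put $s=o_\theta o_\varphi$. These signs do not depend on the orientations. Pairwise crossing chords are arranged like diameters and so have a cyclic order, which is what $o_\theta$ and $o_\varphi$ express. By~\eqref{chord-eq}, the sign $s$ is determined by the linking numbers.

\begin{lemm}\label{four-lem}
If $Q_1,\dots,Q_4$ are pairwise linked rings with $s(Q_1,Q_2,Q_3)=s(Q_1,Q_2,Q_4)=1$ and $s(Q_1,Q_3,Q_4)=-1$, then $o_\theta(Q_1,Q_2,Q_3)=o_\theta(Q_1,Q_2,Q_4)$.
\end{lemm}

\begin{proof}
Otherwise the two cyclic orders on the four rings are both $Q_1,Q_3,Q_2,Q_4$ or both $Q_1,Q_4,Q_2,Q_3$. Then $s(Q_1,Q_3,Q_4)=1$.
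\end{proof}

If $D$ is obtained from $R_m$ by multiflypes, its components are labelled by those of $R_m$ and have the same linking numbers. The components labelled by $B_i+e$, $e\in E$, form the $i$th \emph{cluster}. They are called main or auxiliary according to $e$. Call $D$ \emph{regular} if at most $N/3$ of its components are not rings.

Let $D$ be regular. Choose main rings $Q_0,\dots,Q_3$ in the clusters with these numbers and put
\begin{equation}\label{tau-eq}
\tau(D)=o_\theta(Q_1,Q_3,Q_0)\,o_\theta(Q_1,Q_3,Q_2).
\end{equation}
Both triples have $s=1$, as one sees in $R_m$. So $o_\varphi$ may be used instead of $o_\theta$ here.

\begin{lemm}\label{tau-lem}
The sign $\tau(D)$ is independent of the choices, and $\tau(R_m)=-1$. If a component of $D$ labelled by a translate of $C$ is a ring, then $\tau(D)=1$.
\end{lemm}

\begin{proof}
Let $Q,Q^*$ be rings from two of the clusters $0,\dots,3$. In a third one take an auxiliary ring $Y$, which exists by regularity, and any main ring $X$. Computing in $R_m$ gives $s(Q,Q^*,X)=s(Q,Q^*,Y)=1$ and $s(Q,X,Y)=-1$. By Lemma~\ref{four-lem}, $o_\theta(Q,Q^*,X)$ does not depend on $X$. This proves the independence. In $R_m$ the two factors of~\eqref{tau-eq} are the cyclic orders of $(3,10,0)$ and $(3,10,8)$ modulo $12$, which are opposite.

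Let $Y$ now be a ring labelled by a translate of $C$. Compute the signs $s$ in $R'_m$, where the two cyclic orders are $Q_1,Y,Q_0,Q_2,Q_3$ and $Q_1,Q_0,Q_2,Y,Q_3$. We get $s(Q_1,Q_3,Y)=1$ and $s(Q_1,Q_0,Y)=s(Q_1,Q_2,Y)=-1$. By Lemma~\ref{four-lem}, both factors of~\eqref{tau-eq} are equal to $o_\theta(Q_1,Q_3,Y)$ in $D$.
\end{proof}

\begin{prop}\label{inv-prop}
If $m$ is large enough and $D\mapsto D'$ is a multiflype between regular diagrams, then $\tau(D)=\tau(D')$.
\end{prop}

This implies the theorem. Indeed, by~\eqref{c-eq}, all diagrams in the sequence have complexity at most $c(R'_m)+N/4$, so they are regular. Hence $\tau(D)=-1$, and none of the $N/12$ components labelled by translates of $C$ is a ring. Thus $c(D)\ge c(R'_m)+N/12\ge(1+\varepsilon)c(R'_m)$.

To prove the proposition we need two more properties of the link.

\begin{lemm}\label{link-lem}
\emph{(i)} A set of main rings of one cluster on whose triples $s$ is constant has fewer than $4m$ elements.

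\emph{(ii)} Take one component from each cluster and divide these six into two parts with at least two elements each. Then the matrix of linking numbers between the parts has rank at least two.
\end{lemm}

\begin{proof}
(i) Sort the corresponding points of $E$ by the first coordinate. Their second coordinates form a cyclic shift of a monotonic sequence, hence split into two monotonic sequences. A monotonic sequence in the perturbed grid has at most $2m-1$ points.

(ii) The component from cluster $2$ is linked with all the others. The remaining linked pairs are $01$, $03$, $13$, $14$, $35$. Let $W$ be the part not containing $2$. The rows of the matrix indexed by $W$ are non-zero, so rank one would force them to have the same support. Then each of $0,1,3,4,5$ not in $W$ would be linked with all of $W$ or with none of it. In a triangle with pendant edges at two vertices there is no such set with $2\le|W|\le4$, as is checked directly.
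\end{proof}

The argument below uses only Lemma~\ref{link-lem} and the equality of the signs $s$ of the two triples in~\eqref{tau-eq}. These facts and the value of $\tau$ survive reflections. So we may assume that $D\mapsto D'$ is a $\nearrow$-multiflype based on an annulus $A$.

\subsection{Choosing six rings}
Call a main component \emph{good} if it is a ring in both $D$ and $D'$. Each cluster has at least $N/3$ good rings. The vertices in $\Int A$ are called \emph{moved}, and a good ring is \emph{turned} if all its vertices are moved.

Call a horizontal edge $\{v,w\}$ \emph{absorbed} if $v$ is moved and either $v'=w$, or $w$ is moved and $v'=w'$. Define absorbed vertical edges similarly. The ends of an absorbed edge are joined by a segment in $A$. Its left or lower end $v$ is moved, and the segment lies in a rear side of $r_v$. An unmoved vertex belongs to at most one absorbed edge, because the points $v'$ and the points $v''$ lie on different components of $\partial A$. The absorbed edges are exactly those contracted in the proof of Proposition~\ref{well-prop}. Hence a good ring has as many absorbed edges as moved vertices. In particular, all edges of a turned ring are absorbed.

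\begin{lemm}\label{few-lem}
There is an absolute constant $\kappa$ with the following property. For any $z\in\mathbb T^2$, each cluster has at most $\kappa m$ good rings that are not turned and have a moved vertex $v$ with $z\in r_v$.
\end{lemm}

\begin{proof}
Let $Q$ be a good ring that is not turned. We first show that each moved vertex of $Q$ is connected to a vertex in $Q\cap\partial A$ by at most three horizontal or vertical segments in $A$. The moved vertices form paths under the absorbed edges. By the count above, the number of these paths equals the number of absorbed edges ending at unmoved vertices, and these vertices lie on $\partial A$. If every path is adjacent to such an edge, we are done. Otherwise some path is adjacent to two of them. Then $Q=\{u,u',\overline u,u''\}$ for a moved vertex $u$, and $u$ and $\overline u$ are joined to $u'$ by sides of $r_u$.

Lift $z$ to a strip covering $A$. Every ring counted in the lemma has a lifted vertex on the boundary of this strip, within four periods of the lift of $z$ in each coordinate. Fix one good ring $Q^*$ of the cluster. The lines covering its columns and rows cut this part of the boundary into a bounded number of increasing arcs.

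Any other ring of the cluster is linked with $Q^*$, so it has at most one vertex on each of these arcs. For pairwise crossing chords, the order of their endpoints on one side of a chord crossing them all induces their cyclic order. Hence the rings with vertices on one arc have the same cyclic order in $\theta$ and in $\varphi$. By Lemma~\ref{link-lem}(i), there are fewer than $4m$ of them.
\end{proof}

Choose good rings $Q_0,\dots,Q_5$ in the six clusters independently and uniformly at random. Consider the following condition.
\begin{itemize}
\item[(G)] If $Q_i$ is not turned and $v\in Q_i$ is moved, then $r_v$ contains no intersection point of a column and a row taken from the diagrams $Q_j,Q'_j$ with $j\ne i$.
\end{itemize}
Once the other five rings are chosen, there are at most $400$ such points. By Lemma~\ref{few-lem}, (G) fails with probability at most $6\cdot400\,\kappa m/(N/3)$, which is less than one for large $m$. Fix six rings satisfying (G). Only these rings are considered from now on.

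\subsection{Invariance of $\tau$}
We say that a column $x$ of a ring $Q$ \emph{slides} to a column of $Q'$ as follows. If its edge is not absorbed, then $x$ is a column of $Q'$ and stays in place. If the edge is absorbed and $v$ is the lower end of its segment, then the column moves across $r_v$ to the column of $\overline v$.

\begin{lemm}\label{slide-lem}
Let $Q_i,Q_j$ be linked and not both turned. Then the two columns of each of them slide to different columns. If $\alpha'_i,\alpha'_j$ are the resulting oriented chords, then $\iota(\alpha'_i,\alpha'_j)=\iota(\alpha_i,\alpha_j)$.
\end{lemm}

\begin{proof}
Let $Q_j$ be not turned. The segment of any absorbed vertical edge of one of the rings meets a row of the other. So, by (G), the sliding columns of $Q_j$ meet no column of $Q_i$ or $Q'_i$.

Suppose that a column of $Q_i$, sliding across $r_v$, meets a column of $Q_j$. Then $r_v$ contains a vertex $w$ of $Q_j$ off its horizontal sides. This vertex is moved, and $\overline v\in r_w$ by~\eqref{fg-eq}, contrary to (G).

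Thus, if we slide $\alpha_i$ first and $\alpha_j$ second, the endpoints of the two chords never meet. Both assertions follow.
\end{proof}

For a turned ring $Q$, the segments of its edges form an oriented closed curve $\gamma_Q\subset\Int A$.

\begin{lemm}\label{hom-lem}
If an integer combination $\sum n_Q\gamma_Q$ over the turned rings is null-homologous in $A$, then $\sum n_Q\lk(Q,Q^*)=0$ for every ring $Q^*$ that is not turned.
\end{lemm}

\begin{proof}
Each turned $Q$ is isotopic to $\gamma_Q\times\{0\}$ in the complement of $Q^*$. The combination bounds a $2$-chain in $\Int A$. It suffices to show that this chain has multiplicity zero at every moved vertex $w$ of $Q^*$. If both rear sides of $r_w$ met some of the curves $\gamma_Q$, then $r_w$ would meet a column and a row of turned rings, and would contain their intersection point. This is excluded by (G). So one of these sides connects $w$ with $\partial A$ and misses all the curves.
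\end{proof}

Since $H_1(A)\cong\mathbb Z$, the linking matrix between the turned rings and the others has rank at most one. By Lemma~\ref{link-lem}(ii), either at most one ring is turned or at least five are. In the first case Lemma~\ref{slide-lem} shows that both factors of~\eqref{tau-eq} are unchanged.

Assume that at least five rings are turned. We will show that, for every pairwise linked triple, $o_\theta$ in $D'$ equals $o_\varphi$ in $D$. This gives $\tau(D')=\tau(D)$ as well.

The two vertices in a row $y$ of a turned ring are sent to one column, which we denote by $g(y)$ in accordance with~\eqref{fg-eq}. So the columns of $Q'_i$ form the chord $g(\beta_i)$. We claim that, for linked turned rings,
\begin{equation}\label{turn-eq}
\iota\bigl(g(\beta_i),g(\beta_j)\bigr)=\iota(\beta_i,\beta_j).
\end{equation}
If the core of $A$ has class $(1,1)$ in $H_1(\mathbb T^2)$, then $g$ is an orientation preserving homeomorphism of the circle, and \eqref{turn-eq} is clear. Suppose that it has another class. Both coordinates of that class are positive, while those of $\gamma_Q$ belong to $\{0,\pm1\}$. So every $\gamma_Q$ is null-homologous and bounds a rectangle in $A$. By~\eqref{lk-eq}, the rectangles of $Q_i$ and $Q_j$ overlap at a corner. Lift them to overlapping rectangles in one strip. Their vertical projections are interleaved intervals, and $g$ takes them to intervals shorter than the period and interleaved in the same order. The chords $g(\beta_i)$ and $g(\beta_j)$ do cross, because $Q'_i$ and $Q'_j$ are linked. This gives~\eqref{turn-eq}.

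Equality~\eqref{turn-eq} settles the triples of turned rings. It remains to consider a triple $Q_i,Q_j,Q_k$ in which only $Q_k$ is not turned. Let $Q$ be $Q_i$ or $Q_j$. By Lemma~\ref{slide-lem}, its columns slide to different columns, so the lower ends of the two vertical segments of $\gamma_Q$ lie in different rows. Thus $\gamma_Q$ is not null-homologous, and it has class $\pm(1,1)$. Choose the orientation of $Q$ and the notation $\alpha=(a,a^*)$, $\beta=(b,b^*)$ so that $\gamma_Q$, traversed rightwards and upwards, visits
$$(a,b),\quad(a^*,b),\quad(a^*,b^*),\quad(a,b^*)$$
in this order. Then $a^*$ slides to $g(b)$ and $a$ slides to $g(b^*)$. So $\alpha'$ is $g(\beta)$ reversed, and \eqref{turn-eq} yields $\iota(\alpha'_i,\alpha'_j)=\iota(\beta_i,\beta_j)$.

With these orientations $\gamma_{Q_i}$ and $\gamma_{Q_j}$ are homologous in $A$. Hence $\lk(Q_i,Q_k)=\lk(Q_j,Q_k)$ by Lemma~\ref{hom-lem}. Lemma~\ref{slide-lem} and~\eqref{chord-eq} now give
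$$\iota(\alpha'_j,\alpha'_k)\,\iota(\alpha'_i,\alpha'_k)=\iota(\alpha_j,\alpha_k)\,\iota(\alpha_i,\alpha_k)=\iota(\beta_j,\beta_k)\,\iota(\beta_i,\beta_k).$$
Therefore $o_\theta(Q'_i,Q'_j,Q'_k)=o_\varphi(Q_i,Q_j,Q_k)$. This proves Proposition~\ref{inv-prop} and Theorem~\ref{exam-th}.

\section{Concluding remarks}

Elementary moves are multiflypes~\cite{DS}. So Theorem~\ref{exam-th} also shows that any decomposition of the polyflype $R_m\mapsto R'_m$ into elementary moves needs a number of stabilizations that is linear in the complexity. No attempt was made to optimize the constant $1/300$.

Two questions are left open. Our examples have many components, and the proof relies on their linking numbers, so it does not decide whether multiflypes suffice for the monotonic simplification of knots. We also do not know whether every diagram of a link can be made minimal by polyflypes that do not increase the complexity.

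\end{document}
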